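\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={169mm,245mm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathcal{S}}
\newcommand{\cS}{\mathscr{S}_{\mathrm{CS}}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\CSirr}{\mathrm{CS}^{\mathrm{Irr}}}
\newcommand{\oR}{\overline{R}}
\DeclareMathOperator{\SU}{SU}
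\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\WRT}{WRT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{\textbf{A short proof of Witten's asymptotic expansion conjecture
for Seifert fibered homology spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Seifert fibered integral homology sphere with $r\ge3$ exceptional
fibers. Andersen, Han, Li, Misteg{\aa}rd, Sauzin and Sun proved Witten's
asymptotic expansion conjecture for the $\SU(2)$ WRT invariant of~$X$, in an
exact form, by means of the quantum modularity of the GPPV invariant. We give a
short and elementary proof. The residues in the formula of Lawrence and Rozansky
are averaged over $2^r$ changes of sign. When there is no corresponding flat
$\SU(2)$-connection, the average factorizes, and a zero of order~$r$ cancels a
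pole of order~$r-1$. We also correct one point in the exact formula: an
irreducible connection may have action zero, and its term must then be kept.
\end{abstract}

\section{Introduction}

\subsubsection*{\emph{Witten's asymptotic expansion conjecture}}

For a closed oriented $3$-manifold $Y$ and an integer $k\ge2$, write $\WRT_k(Y)$
for the $\SU(2)$ Witten--Reshetikhin--Turaev invariant at level $k-2$
\cite{Wit89,RT91}, with $\WRT_k(S^3)=1$. The Chern--Simons action
\[
\cS([A])=\frac1{8\pi^2}\int_Y\Tr\Big(A\wedge dA+\frac23A\wedge A\wedge A\Big)\in\R/\Z
\]
is locally constant on the moduli space $\M(Y)$ of flat $\SU(2)$-connections.
We denote by $\CS(Y)$ the finite set of its values there, and by $\CSirr(Y)$ the
set of its values on irreducible flat connections.

\begin{conjecture}[\cite{Wit89,And13}]\label{conj}
There are Puiseux series $V_S$, indexed by $S\in\CS(Y)$, such that
$\WRT_k(Y)\sim\sum_{S\in\CS(Y)}e^{2\pi ikS}\,V_S(k^{-1})$ as $k\to\infty$.
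\end{conjecture}

\subsubsection*{\emph{Statement for Seifert fibered homology spheres}}

Fix pairwise coprime positive integers $p_1,\dots,p_r$, where $r\ge3$ and
$p_2,\dots,p_r$ are odd. Put $P:=p_1\cdots p_r$ and $\wh p_j:=P/p_j$, and choose
integers $q_j$ with
\begin{equation}\label{eq:bezout}
q_1\wh p_1+\dots+q_r\wh p_r=1 .
\end{equation}
Replacing $(q_1,q_j)$ by $(q_1-p_1,q_j+p_j)$ where necessary, we arrange that
$q_2,\dots,q_r$ are even; then $q_1$ is odd. Let $X$ be the Seifert fibered
homology sphere with invariants $\{0;(p_1/q_1),\dots,(p_r/q_r)\}$, oriented as in
\cite{LR99,AM22,AHL25}. Let $\lambda_X(q)$ be its Ohtsuki series \cite{Oht95} and
$\lambda$ its Casson invariant, and set
\[
W_0(\tau):=\lambda_X(e^{2\pi i\tau})\in\C[[\tau]],\qquad
\cE(\tau):=\frac{(-1)^r\,\tau\,e^{-i\pi\tau\phi/2}}{4i\sin(\pi\tau)},\qquad
\phi:=-24\lambda-P\Big(r-2-\sum_j\frac1{p_j^2}\Big).
\]
For $\ell\in\Z^r$, define
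\[
S_\ell:=-\frac1{4P}\Big(\sum_j\ell_j\wh p_j\Big)^2,\qquad
t_\ell:=\#\{\,j\mid p_j\text{ divides }\ell_j\,\}.
\]
Finally, let $\fR$ be the set of $\ell\in\Z^r$ which satisfy
\begin{equation}\label{eq:box}
0\le\ell_j\le p_j\ \text{ for all }j,\qquad
\ell_2,\dots,\ell_r\ \text{ even},\qquad t_\ell\le r-3,
\end{equation}
and, for every $J\subset\{1,\dots,r\}$ of odd cardinality,
\begin{equation}\label{eq:ineq}
\sum_{j\in J}\Big(1-\frac{\ell_j}{p_j}\Big)+\sum_{j\notin J}\frac{\ell_j}{p_j}>1 .
\end{equation}

\begin{theorem}\label{thm:main}
\emph{\textbf{(i)}} The series $W_0$ is resurgent, and it is Borel summable in
every direction $\theta\in(-\frac{3\pi}2,\frac\pi2)$.\footnote{The Borel transform
of $\sum a_n\tau^n$ is $\sum a_{n+1}\xi^n/n!$. Resurgence means that it converges
near $0$ and has endless analytic continuation; here it will continue along every
path avoiding a fixed closed discrete set. Summability in an interval of
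directions means that it extends to the corresponding sector, with at most
exponential growth on closed subsectors. The Borel sum $\bS^\theta$ is then $a_0$
plus its Laplace transform, where
$\cL^\theta\varphi(\tau):=\int_0^{e^{i\theta}\infty}e^{-\xi/\tau}\varphi(\xi)\,d\xi$.
See \cite{MS16}.}

\smallskip\noindent\emph{\textbf{(ii)}} We have $\CS(X)=\{0\}\cup\CSirr(X)$ and
$\CSirr(X)=\{S_\ell \bmod\Z\mid\ell\in\fR\}$.

\smallskip\noindent\emph{\textbf{(iii)}} There are polynomials $H_S$ such that,
for every integer $k\ge2$,
\begin{equation}\label{eq:main}
\WRT_k(X)=(\bS^0W_0)(k^{-1})+\sum_{S\in\CSirr(X)}e^{2\pi ikS}\,k^{3/2}\,\cE(k^{-1})\,H_S(k).
\end{equation}
They satisfy $\deg H_S\le d_S/2$, where $d_S$ is the largest dimension of a
component of $\cS^{-1}(S)\subset\M(X)$.
\end{theorem}

As $\cE$ is holomorphic for $|\tau|<1$, Conjecture~\ref{conj} follows for $X$.

\begin{remark}\label{rem:zero}
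This is the main theorem of Andersen, Han, Li, Misteg{\aa}rd, Sauzin and Sun
\cite[Theorem~1.1]{AHL25}, with one correction. They state the union in (ii) as a
disjoint one, and accordingly index the sum in \eqref{eq:main} by
$\CS(X)\setminus\{0\}$. The two statements are identical whenever
$0\notin\CSirr(X)$. But an irreducible connection can have action zero, and
Appendix~\ref{app} shows that for $(p_1,p_2,p_3)=(9,25,49)$ the formula is false
without the term $S=0$. This term is still present in the sum over $\fR$ in
\cite[Sec.~5.2]{AHL25}, and is lost only when that sum is regrouped. The validity
of Conjecture~\ref{conj} for $X$ is not affected.
\end{remark}

\subsubsection*{\emph{Earlier work and the idea of the proof}}

Lawrence and Rozansky \cite{LR99} wrote $\WRT_k(X)$ as an integral plus a sum of
residues, with phases $-m^2/4P$ for $m\in\Z/2P\Z$. Andersen and Misteg{\aa}rd
\cite{AM22} computed the Borel transform of the integral term and related the
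phases to flat $\SL(2,\C)$-connections. The difficulty is to show that only the
phases of $\SU(2)$-connections survive. For $r=3$ and $r=4$ this was studied by
Lawrence and Zagier \cite{LZ99} and by Hikami \cite{Hik05a,Hik05b,Hik06}. Hansen
\cite{Han05} proved the corresponding cancellation for all Seifert manifolds over
$S^2$ with at most three exceptional fibers, and conjectured it for four or more.
Murakami \cite{Mur25} obtained an expansion with finitely many rational phases for
negative definite plumbed manifolds.

The only earlier proof for general $r$ that we know is the one in \cite{AHL25}.
It realizes $\WRT_k(X)$ as a limit of the GPPV invariant and decomposes the latter
into partial theta series. These are transformed under $\tau\mapsto-1/\tau$ by
alien calculus, and the discrete Fourier transforms of their coefficients are
expanded in generalized Hikami functions, whose moments are shown to vanish.

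None of these steps is needed here. We let the group $\{\pm1\}^r$ permute the
residues and average over it. One product formula (Lemma~\ref{lem:product}) then
shows both that the averages are polynomials in $k$ and that the unwanted ones are
zero.

The underlying mechanism has precedents. Sums over signs are factorized inside
residues in Rozansky's work \cite[Sec.~3]{Roz96}. The idea of using the polygon
inequalities \eqref{eq:ineq} comes from \cite{AHL25}. So does the observation that,
when one of them fails, certain sums with signs need no reduction modulo $2P$, so
that their generating polynomial is a product \cite[Appendix~B.4]{AHL25}. Our
contribution is to apply this observation to the whole integrand of \cite{LR99} at
once. From the literature we quote only the classical facts (LR1), (LR2) and (FS)
stated below. They are also inputs of \cite{AHL25}, and none of them says which
residues cancel. The other results of \cite{AHL25}, on the GPPV invariant, are not
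discussed here.

\subsubsection*{\emph{Plan of the article}}

Section~\ref{sec:rem} recalls these facts and the residue formula.
Section~\ref{sec:borel} deals with $W_0$ and proves Theorem~\ref{thm:main}(i).
Section~\ref{sec:proof} proves (ii) and (iii). Appendix~\ref{app} contains the
example announced in Remark~\ref{rem:zero}.

\section{Reminders on WRT invariants and flat connections}\label{sec:rem}

\subsection{The WRT invariant of $X$}

The function
\[
f(x):=\frac{\prod_{j=1}^r\sin(\pi x/p_j)}{\sin^{r-2}(\pi x)}
\]
is even and $2P$-periodic. It has a double zero at $0$, and its poles are
integers. Let $\Gamma$ be the line parametrized by $s\in\R\mapsto e^{-i\pi/4}s$,
and put
\[
Z(\tau):=\int_\Gamma f(x)\,e^{-i\pi x^2/(2P\tau)}\,dx\quad(\tau>0),\qquad
c:=(-1)^{r+1}e^{i\pi/4}\sqrt{8/P}.
\]
The following two statements are from \cite[Sec.~4]{LR99}; see also
\cite[Sec.~2]{Hik06} and \cite[Sec.~1]{AM22}.
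\begin{description}
\item[(LR1)] For $k\ge2$, the surgery formula gives
\[
\WRT_k(X)=c\,k^{1/2}\,\cE(k^{-1})\sum_{0<n<2Pk,\ k\nmid n}f(n/k)\,e^{-i\pi n^2/(2Pk)} .
\]
\item[(LR2)] The asymptotic expansion of $c\,k^{3/2}\cE(k^{-1})Z(k^{-1})$ as
$k\to\infty$ is $W_0(k^{-1})$.
\end{description}
For $m\in\Z$, with $\{\cdot\}$ the fractional part, define
\begin{equation}\label{eq:Rm}
R_m(k):=\Res_{u=0}\ f(m+u)\,
\frac{e^{-2\pi iku\{m/2P\}}\;e^{-i\pi ku^2/(2P)}}{1-e^{-2\pi iku}} .
\end{equation}
This depends only on $m$ modulo $2P$. We recall the residue formula of
\cite{LR99} together with its proof.

\begin{lemma}\label{lem:LR}
For every $k\ge2$,
\[
\WRT_k(X)=c\,k^{3/2}\,\cE(k^{-1})
\Big(Z(k^{-1})-2\pi i\sum_{m\bmod 2P}e^{-2\pi ik\,m^2/(4P)}R_m(k)\Big).
\]
\end{lemma}

\begin{proof}
The function $\Phi(x):=f(x)e^{-i\pi kx^2/(2P)}/(1-e^{-2\pi ikx})$ satisfies
$\Phi(x+2P)=e^{-2\pi ikx}\Phi(x)$. Hence
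$Z(k^{-1})=\int_\Gamma\Phi-\int_{\Gamma+2P}\Phi$. Now $\Phi$ is regular at $0$ and
$2P$ and has Gaussian decay in the strip between the two lines, so this difference
is $2\pi i$ times the sum of the residues in the strip. At $x=n/k$ with $k\nmid n$,
the residue is $f(n/k)e^{-i\pi n^2/(2Pk)}/(2\pi ik)$. At an integer
$m\in[0,2P)$ it is $e^{-i\pi km^2/(2P)}R_m(k)$, as one sees by putting $x=m+u$.
Apply (LR1).
\end{proof}

\subsection{Flat connections on $X$}

We identify $\M(X)$ with the space of conjugacy classes of representations in
$\SU(2)$ of
\[
\pi_1(X)=\big\langle x_1,\dots,x_r,h\ \big|\ h\text{ central},\
x_j^{p_j}=h^{q_j},\ x_1\cdots x_r=1\big\rangle .
\]
For $a\in\R$, let $C(a)\subset\SU(2)$ be the conjugacy class with eigenvalues
$e^{\pm i\pi a}$. The next statement is due to Fintushel and Stern \cite{FS90} and
to Kirk and Klassen \cite{KK90}; for the present conventions see
\cite[Sec.~1 and Proposition~8]{AM22}.
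\begin{description}
\item[(FS)] A non-trivial representation $\rho$ is irreducible, and there is an
$\ell$ satisfying \eqref{eq:box} such that $\rho(x_j)\in C(\ell_j/p_j)$ for all
$j$. The component of $[\rho]$ in $\M(X)$ has dimension $2(r-3-t_\ell)$, and
$\cS([\rho])=S_\ell\bmod\Z$.
\end{description}

\begin{lemma}\label{lem:rep}
Let $\ell\in\Z^r$ have $\ell_2,\dots,\ell_r$ even and $t_\ell\le r-3$. If
$I\in C(\ell_1/p_1)\cdots C(\ell_r/p_r)$, then $\M(X)$ has a component of dimension
$2(r-3-t_\ell)$ which consists of irreducible connections of action $S_\ell$.
\end{lemma}

\begin{proof}
Take $Y_j\in C(\ell_j/p_j)$ with product $I$. Since $q_1$ is odd and the other
$q_j$ are even, $x_j\mapsto Y_j$, $h\mapsto(-1)^{\ell_1}I$ defines a
representation. It is non-trivial because $t_\ell<r$. The moves
$\ell_j\mapsto-\ell_j$ and $\ell_j\mapsto\ell_j\pm2p_j$ bring $\ell$ into the range
\eqref{eq:box} without changing $C(\ell_j/p_j)$ or $t_\ell$. They also preserve
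$S_\ell\bmod\Z$, because $P$ divides $\wh p_i\wh p_j$ for $i\ne j$. So (FS) applies.
\end{proof}

\section{The contribution of the trivial connection}\label{sec:borel}

The following is a variant, for integer powers of $\tau$, of the Borel analysis in
\cite{AM22}.

\begin{proposition}\label{prop:borel}
Theorem~\ref{thm:main}(i) holds, and
$(\bS^0W_0)(\tau)=c\,\tau^{-3/2}\cE(\tau)Z(\tau)$ for $0<\tau<1$.
\end{proposition}

\begin{proof}
As $f$ is even, $f(x)=\psi(i\pi x^2/2P)$ for a meromorphic function $\psi$ on
$\C$. We have $\psi(0)=0$, and the poles of $\psi$ lie in
$\Omega:=\{i\pi m^2/2P\mid m\ge1\}$. Let
\[
A(\xi):=\frac1\pi\int_0^1\frac{\psi(s\xi)}{\sqrt{s(1-s)}}\,ds ,
\]
so that $\pi A$ is the convolution of $\xi^{-1/2}$ with $\xi^{-1/2}\psi$. The
function $A$ is holomorphic near $0$ and in the sector
$-\frac{3\pi}2<\arg\xi<\frac\pi2$. On each closed subsector $\psi$ is
$O(e^{K|\xi|^{1/2}})$ for some $K$. Bounds of this form follow for $A$ and, by
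Cauchy's estimates, for its derivatives.

If $\psi$ is replaced by $(\omega-\xi)^{-1}$, then $A$ becomes
$\omega^{-1}(1-\xi/\omega)^{-1/2}$; poles of higher order are handled by
differentiating in $\omega$. In any disc centered at $0$, the function $\psi$ is a
holomorphic function plus finitely many polar parts. So $A$ is a function
holomorphic in that disc plus finitely many algebraic functions, singular only at
points of $\Omega$. Thus $A$ continues along every path avoiding $\Omega$.

The substitution $\xi=i\pi x^2/2P$ gives
$Z=e^{-i\pi/4}\sqrt{2P/\pi}\;\cL^0[\xi^{-1/2}\psi]$. Since
$\cL^0[\xi^{-1/2}]=\sqrt{\pi\tau}$ and $A(0)=0$, we get
\begin{equation}\label{eq:lap}
c\,\tau^{-3/2}Z(\tau)=4(-1)^{r+1}\tau^{-2}\,\cL^0A(\tau)
=4(-1)^{r+1}\big(A'(0)+\cL^0A''(\tau)\big).
\end{equation}
The Borel transform $\wh\cE$ of $\cE$ is entire of exponential type at most $1$,
because $\cE$ is holomorphic for $|\tau|<1$. Hence, for $0<\tau<1$, the product of
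\eqref{eq:lap} with $\cE(\tau)$ is a constant plus $\cL^0B(\tau)$, where
\[
B:=4(-1)^{r+1}\big(\cE(0)A''+A'(0)\wh\cE+\wh\cE*A''\big).
\]
By Watson's lemma and (LR2), this constant is $W_0(0)$ and $B$ is the Borel
transform of $W_0$. It has at most exponential growth on the closed subsectors
above. It also continues along every path avoiding $\Omega$: since $\wh\cE$ is
entire, the integral defining $\wh\cE*A''$ can be taken along that path.
\end{proof}

\section{The contributions of the irreducible connections}\label{sec:proof}

\subsection{Products of conjugacy classes}

The following form of the polygon inequalities is known \cite{Bis98,JM05}. We
include a proof.

\begin{lemma}\label{lem:polygon}
Let $a\in\R^r$. Then $I\notin C(a_1)\cdots C(a_r)$ if and only if there exists
$n\in\Z^r$ with
\begin{equation}\label{eq:odd}
\sum_jn_j\ \text{ odd}\qquad\text{and}\qquad\sum_j|a_j-n_j|<1 .
\end{equation}
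\end{lemma}

\begin{proof}
For any $n\in\Z^r$, putting $\delta_j:=|a_j-n_j|$, we have
\begin{equation}\label{eq:sign}
C(a_1)\cdots C(a_r)=(-1)^{n_1+\dots+n_r}\,C(\delta_1)\cdots C(\delta_r).
\end{equation}
Suppose that \eqref{eq:odd} holds. In the round metric on $\SU(2)$, which is
bi-invariant, $C(\delta_j)$ is at distance $\pi\delta_j$ from $I$. So
$C(\delta_1)\cdots C(\delta_r)$ is at distance less than $\pi$ from $I$ and misses
$-I$. By \eqref{eq:sign}, $I\notin C(a_1)\cdots C(a_r)$.

Conversely, suppose that $I\notin C(a_1)\cdots C(a_r)$. Let $n_j$ be an integer
nearest to $a_j$, so that $\delta_j\le\frac12$. A product of conjugacy classes does
not depend on the order of the factors, so we may assume that $\delta_1$ is the
largest $\delta_j$. The set
\[
K_s:=\{\delta\in[0,1]\mid C(\delta)\subset C(\delta_1)\cdots C(\delta_s)\}
\]
is an interval, because the product is connected and invariant under conjugation.
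We claim that it contains
\[
\alpha_s:=\max(0,\ \delta_1-\delta_2-\dots-\delta_s)\qquad\text{and}\qquad
\beta_s:=\min(1,\ \delta_1+\dots+\delta_s).
\]
This is clear for $s=1$; assume it for $s-1$. We have
$\alpha_{s-1}\le\delta_1\le\beta_{s-1}$ and $\delta_s\le\delta_1\le1-\delta_s$, so
$K_{s-1}$ contains $\max(\alpha_{s-1},\delta_s)=\alpha_s+\delta_s$ and
$\min(\beta_{s-1},1-\delta_s)=\beta_s-\delta_s$. Multiplying diagonal matrices
shows that $C(\delta\pm\delta_s)\subset C(\delta)C(\delta_s)$, and the claim follows.

If $\sum n_j$ is odd, \eqref{eq:sign} gives $1\notin K_r$. Then $\beta_r<1$, which
is \eqref{eq:odd}. If $\sum n_j$ is even, it gives $0\notin K_r$, so
$\delta_1>\delta_2+\dots+\delta_r$. Replacing $n_1$ by the other integer adjacent
to $a_1$ changes the parity and turns $\delta_1$ into $1-\delta_1$, so
\eqref{eq:odd} holds again.
\end{proof}

\begin{corollary}\label{cor:CS}
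Theorem~\ref{thm:main}(ii) holds.
\end{corollary}

\begin{proof}
The trivial connection has action $0$. By (FS) and Lemma~\ref{lem:rep}, the other
flat connections are irreducible, and their actions are the $S_\ell$ such that
$\ell$ satisfies \eqref{eq:box} and $I\in C(\ell_1/p_1)\cdots C(\ell_r/p_r)$. For
$a_j=\ell_j/p_j\in[0,1]$, a solution $n$ of \eqref{eq:odd} must be the indicator
function of a set $J$ of odd cardinality. So the last condition amounts to the
inequalities \eqref{eq:ineq} with $\ge$ in place of $>$. Equality cannot occur: the
$p_j$ are pairwise coprime and some $\ell_j/p_j$ is not an integer, so no sum
$\sum\pm\ell_j/p_j$ is an integer.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

For $m\in\Z$ and $\eps\in E:=\{\pm1\}^r$, define
\[
m_\eps:=m\sum_{j=1}^r\eps_jq_j\wh p_j,\qquad
\oR_m(k):=2^{-r}\sum_{\eps\in E}R_{m_\eps}(k),\qquad
t(m):=\#\{\,j\mid p_j\text{ divides }m\,\}.
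\]
By \eqref{eq:bezout}, $m_\eps-\eps_jm=m\sum_{i\ne j}(\eps_i-\eps_j)q_i\wh p_i$.
Therefore
\begin{equation}\label{eq:cong}
m_\eps\equiv\eps_jm\pmod{2p_j}\qquad\text{for every }j.
\end{equation}
It follows that $m\mapsto m_\eps$ is an involution of $\Z/2P\Z$ which preserves
$t(m)$. It also preserves $m^2$ modulo each $4p_j$, hence modulo $4P$.

\begin{proposition}\label{prop:key}
Let $m\in\Z$.

\smallskip\noindent\emph{\textbf{(i)}} $\oR_m(k)$ is a polynomial in $k$ of degree
at most $r-3-t(m)$. In particular, it is zero if $t(m)>r-3$.

\smallskip\noindent\emph{\textbf{(ii)}} If
$I\notin C(mq_1/p_1)\cdots C(mq_r/p_r)$, then $\oR_m=0$.
\end{proposition}

\begin{proof}[Proof that Proposition~\ref{prop:key} implies Theorem~\ref{thm:main}(iii)]
The involutions $m\mapsto m_\eps$ preserve the phases in Lemma~\ref{lem:LR}, so we
may replace $R_m$ by $\oR_m$ there. In view of Proposition~\ref{prop:borel}, this
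gives \eqref{eq:main} with
\begin{equation}\label{eq:HS}
H_S:=-2\pi ic\sum_{\substack{m\bmod2P\\ -m^2/4P\,\equiv\,S\bmod\Z}}\oR_m ,
\end{equation}
except that $S$ runs over all the values of $-m^2/4P$ modulo $\Z$.

Suppose that $\oR_m\ne0$, and put $\ell:=(mq_1,\dots,mq_r)$. Then
$\ell_2,\dots,\ell_r$ are even, and \eqref{eq:bezout} gives $t_\ell=t(m)$ and
$S_\ell=-m^2/4P$. By Proposition~\ref{prop:key}, $\ell$ satisfies the hypotheses of
Lemma~\ref{lem:rep}. So $S=-m^2/4P$ belongs to $\CSirr(X)$, and
$d_S\ge2(r-3-t(m))\ge2\deg\oR_m$.
\end{proof}

Both parts of Proposition~\ref{prop:key} come from one identity.

\begin{lemma}\label{lem:product}
For all $m\in\Z$ and $z\in\C^r$,
\[
\sum_{\eps\in E}f(m_\eps+u)\,e^{u(\eps_1z_1+\dots+\eps_rz_r)}=O(u^2)
\qquad\text{as }u\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cong}, $\sin(\pi(m_\eps+u)/p_j)=\sin(\pi(u+\eps_jm)/p_j)$ and
$\sin\pi(m_\eps+u)=\sin\pi(m+u)$. The sum is therefore equal to
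\[
\frac1{\sin^{r-2}\pi(m+u)}\ \prod_{j=1}^r
\Big(e^{uz_j}\sin\frac{\pi(u+m)}{p_j}+e^{-uz_j}\sin\frac{\pi(u-m)}{p_j}\Big).
\]
Each of the $r$ factors vanishes at $u=0$, and the denominator vanishes to order
$r-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\textbf{(i)} The fraction in \eqref{eq:Rm} is $(2\pi iku)^{-1}$ times a power series
in $ku$ and $ku^2$ with constant term $1$. It can thus be written as
\[
\frac1{2\pi iku}+\sum_{n\ge0}Q_{m,n}(k)\,u^n,
\]
where $Q_{m,n}$ is a polynomial of degree at most $n$. The pole of $f$ at $m$ has
order at most $r-2-t(m)$. Writing $[u^n]$ for a Laurent coefficient, we obtain
\begin{equation}\label{eq:expand}
R_m(k)=\frac{[u^0]f(m+u)}{2\pi ik}
+\sum_{0\le n\le r-3-t(m)}Q_{m,n}(k)\;[u^{-n-1}]f(m+u).
\end{equation}
Now replace $m$ by $m_\eps$ and sum over $\eps$. The terms in $1/k$ cancel, by
Lemma~\ref{lem:product} with $z=0$. What remains is a polynomial of degree at most
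$r-3-t(m)$.

\smallskip\noindent\textbf{(ii)} By Lemma~\ref{lem:polygon} we can write
$mq_j/p_j=n_j+b_j$, with integers $n_j$ of odd sum and with $\sum|b_j|<1$. Then
$m_\eps/P=\sum\eps_jn_j+\sum\eps_jb_j$. The first sum is an odd integer and the
second lies in $(-1,1)$. Hence the fractional part is an affine function of $\eps$:
\[
\Big\{\frac{m_\eps}{2P}\Big\}=\frac12+\frac12\sum_j\eps_jb_j
\qquad\text{for all }\eps\in E.
\]
Substituting this in \eqref{eq:Rm} gives
\[
2^r\,\oR_m(k)=\Res_{u=0}\ \frac{e^{-i\pi ku^2/(2P)}}{2i\sin(\pi ku)}
\sum_{\eps\in E}f(m_\eps+u)\,e^{-i\pi ku(\eps_1b_1+\dots+\eps_rb_r)} .
\]
The first factor has a simple pole, and the sum is $O(u^2)$ by
Lemma~\ref{lem:product} with $z_j=-i\pi kb_j$. So the residue is zero.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\appendix

\section{Appendix on irreducible connections of action zero}\label{app}

If $S_\ell\in\Z$, then $p_j$ divides $\ell_j^2$ for every $j$. Since $t_\ell\le r-3$
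for $\ell\in\fR$, we see that $0\notin\CSirr(X)$ unless at least three of the $p_j$
fail to be square-free.

Take $(p_1,p_2,p_3)=(9,25,49)$, so that $4P=210^2$. The triple $\ell=(6,10,14)$
belongs to $\fR$, and $\sum\ell_j\wh p_j=210\cdot71$. Hence $0\in\CSirr(X)$. Let us
compute $H_0$.

The classes $m$ in \eqref{eq:HS} are $m=210n$ with $0\le n<105$. They are permuted
by the involutions $m\mapsto m_\eps$, so we may sum $R_m$ in place of $\oR_m$, and
the terms in $1/k$ of \eqref{eq:expand} cancel. Moreover
$Q_{m,0}=\frac12-\frac n{105}$ and
\[
[u^{-1}]f(m+u)=\frac{(-1)^m}\pi\prod_{j=1}^3\sin\frac{\pi m}{p_j}
=-\frac1\pi\sin\frac{2\pi n}3\,\sin\frac{2\pi n}5\,\sin\frac{2\pi n}7 .
\]
The last product of three sines equals $\frac14\sum_a\sin(2\pi an/105)$, where $a$
runs over $\{1,29,34,41\}$. The elementary identity
\[
\sum_{n=0}^{N-1}\Big(\frac12-\frac nN\Big)\sin\frac{2\pi an}N=\frac12\cot\frac{\pi a}N
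\qquad(0<a<N)
\]
now gives
\[
H_0=\frac{ic}4\Big(\cot\frac{\pi}{105}+\cot\frac{29\pi}{105}
+\cot\frac{34\pi}{105}+\cot\frac{41\pi}{105}\Big).
\]
All four cotangents are positive, so $H_0\ne0$. The sequences
$k\mapsto k^ne^{2\pi ikS}$, for $n\ge0$ and $S\in\R/\Z$, are linearly independent on
$\Z_{\ge2}$. Consequently, for this manifold, no choice of polynomials makes
\eqref{eq:main} true with the sum restricted to $\CS(X)\setminus\{0\}$.

\begin{thebibliography}{AHL+25}

\bibitem[And13]{And13} J.~E. Andersen, \emph{The Witten--Reshetikhin--Turaev
invariants of finite order mapping tori I}, J. Reine Angew. Math. 681 (2013), 1--38.

\bibitem[AHL+25]{AHL25} J.~E. Andersen, L.~Han, Y.~Li, W.~E. Misteg{\aa}rd,
D.~Sauzin and S.~Sun, \emph{A proof of Witten's asymptotic expansion conjecture for
WRT invariants of Seifert fibered homology spheres}, arXiv:2510.10678.

\bibitem[AM22]{AM22} J.~E. Andersen and W.~E. Misteg{\aa}rd, \emph{Resurgence
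analysis of quantum invariants of Seifert fibered homology spheres}, J. London Math.
Soc. 105 (2022), 709--764.

\bibitem[Bis98]{Bis98} I.~Biswas, \emph{A criterion for the existence of a parabolic
stable bundle of rank two over the projective line}, Internat. J. Math. 9 (1998),
523--533.

\bibitem[FS90]{FS90} R.~Fintushel and R.~Stern, \emph{Instanton homology of Seifert
fibred homology three spheres}, Proc. London Math. Soc. 61 (1990), 109--137.

\bibitem[Han05]{Han05} S.~K. Hansen, \emph{Analytic asymptotic expansions of the
Reshetikhin--Turaev invariants of Seifert $3$-manifolds for $\SU(2)$},
arXiv:math/0510549.

\bibitem[Hik05a]{Hik05a} K.~Hikami, \emph{On the quantum invariant for the Brieskorn
homology spheres}, Internat. J. Math. 16 (2005), 661--685.

\bibitem[Hik05b]{Hik05b} K.~Hikami, \emph{Quantum invariant, modular form, and
lattice points}, Int. Math. Res. Not. (2005), 121--154.

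\bibitem[Hik06]{Hik06} K.~Hikami, \emph{Quantum invariants, modular forms, and
lattice points II}, J. Math. Phys. 47 (2006), 102301.

\bibitem[JM05]{JM05} L.~C. Jeffrey and A.-L. Mare, \emph{Products of conjugacy
classes in $\SU(2)$}, Canad. Math. Bull. 48 (2005), 90--96.

\bibitem[KK90]{KK90} P.~Kirk and E.~Klassen, \emph{Chern--Simons invariants of
$3$-manifolds and representation spaces of knot groups}, Math. Ann. 287 (1990),
343--367.

\bibitem[LR99]{LR99} R.~Lawrence and L.~Rozansky, \emph{Witten--Reshetikhin--Turaev
invariants of Seifert manifolds}, Comm. Math. Phys. 205 (1999), 287--314.

\bibitem[LZ99]{LZ99} R.~Lawrence and D.~Zagier, \emph{Modular forms and quantum
invariants of $3$-manifolds}, Asian J. Math. 3 (1999), 93--107.

\bibitem[MS16]{MS16} C.~Mitschi and D.~Sauzin, \emph{Divergent Series, Summability
and Resurgence I}, Lecture Notes in Math. 2153, Springer, 2016.

\bibitem[Mur25]{Mur25} Y.~Murakami, \emph{A framework for proving quantum
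modularity: application to Witten's asymptotic expansion conjecture},
arXiv:2508.21710.

\bibitem[Oht95]{Oht95} T.~Ohtsuki, \emph{A polynomial invariant of integral homology
$3$-spheres}, Math. Proc. Cambridge Philos. Soc. 117 (1995), 83--112.

\bibitem[RT91]{RT91} N.~Reshetikhin and V.~Turaev, \emph{Invariants of $3$-manifolds
via link polynomials and quantum groups}, Invent. Math. 103 (1991), 547--597.

\bibitem[Roz96]{Roz96} L.~Rozansky, \emph{Residue formulas for the large $k$
asymptotics of Witten's invariants of Seifert manifolds. The case of $\SU(2)$},
Comm. Math. Phys. 178 (1996), 27--60.

\bibitem[Wit89]{Wit89} E.~Witten, \emph{Quantum field theory and the Jones
polynomial}, Comm. Math. Phys. 121 (1989), 351--399.

\end{thebibliography}

\end{document}
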